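\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BK}{\mathbb K}
\newcommand{\BE}{\mathbb E}
\newcommand{\AC}{\mathcal{AC}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walks and homological representations]{Random walks and non virtually solvable homological representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact orientable surface with nonempty boundary. We give a short proof of Hadari's theorem that a non virtually solvable subgroup of $\Mod(\Sigma)$ has non virtually solvable image on the homology of some finite cover. The proof compares two growth rates along a random walk, and it does not use the existence of homological eigenvalues off the unit circle. When the subgroup contains a pseudo-Anosov element, the deck group can be taken to be a $p$-group, for any given prime $p$.
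\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected orientable surface, and let $\Mod(\Sigma)$ be its mapping class group, with diffeomorphisms and isotopies fixing $\partial\Sigma$ pointwise. The following question is recorded in \cite{Had}.

\begin{question}[Lubotzky]
If a subgroup of $\Mod(\Sigma)$ is not virtually solvable, can this be detected in a finite dimensional representation of $\Mod(\Sigma)$?
\end{question}

Suppose that $\partial\Sigma\neq\emptyset$ and choose $*\in\partial\Sigma$. A finite cover of $\Sigma$ corresponds to a finite index subgroup $K\le\pi_1(\Sigma,*)$. The stabilizer $\Mod_K(\Sigma)$ of $K$ has finite index in $\Mod(\Sigma)$, and its action
$$\rho_K:\Mod_K(\Sigma)\to\GL(H_1(K,\BC))$$
is called a \emph{homological representation}. Hadari \cite{Had} used these representations to answer the question. We give a new proof of his theorem, in a slightly stronger form.

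\begin{theorem}\label{main}
Let $\Sigma$ be a compact connected orientable surface with nonempty boundary, and let $\Gamma\le\Mod(\Sigma)$ be non virtually solvable. Then $\pi_1(\Sigma,*)$ has a finite index normal subgroup $K$ such that $\rho_K(\Gamma\cap\Mod_K(\Sigma))$ is not virtually solvable. If $\Gamma$ contains a pseudo-Anosov element and $p$ is any prime, then $K$ can be chosen so that the deck group $\pi_1(\Sigma,*)/K$ is a $p$-group.
\end{theorem}

The image of $\Gamma$ in the representation of $\Mod(\Sigma)$ induced from $\rho_K$ is then also not virtually solvable. In \cite{Had} the last assertion is stated with a solvable deck group.

The argument of \cite{Had} rests on the theorem, conjectured by McMullen and proved by Hadari \cite{Had2} and Liu \cite{Liu}, that a pseudo-Anosov map has a homological eigenvalue off the unit circle in some finite cover. It reworks the proof in \cite{Had2} inside a special tower of covers, and uses a deformation argument to keep one fixed group triangularizable all the way up the tower.\footnote{This step is delicate. The group generated by $\operatorname{diag}(t,t^{-1})$ and the coordinate swap is virtually abelian for all $t\ne0$ and diagonalizable for $t=1$, but irreducible for $t\ne\pm1$. So Lemma 2.6 of the arXiv version of \cite{Had} needs a further hypothesis.} Our proof uses no result from these three papers. It needs no train tracks and no tower, because it rests on an estimate that is unaffected by the index of a triangularizable subgroup.

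\subsection{Theorem \ref{main} and random elements}
Lubotzky's question comes from the sieve theory of Lubotzky and Meiri \cite{LM}. Combining that theory with Theorem \ref{main}, Hadari deduces that proper powers and elements of zero entropy are exponentially rare along random walks on finitely generated, non virtually solvable subgroups of $\Mod(\Sigma)$. We refer to \cite{Had} for these applications. Here random walks enter the proof itself.

\subsection{Sketch of the proof of Theorem \ref{main}}
Standard reductions allow us to assume that $\Gamma$ is a free group that acts trivially on $H_1(\Sigma)$ and has quasi-isometrically embedded orbits in the curve graph. Fix an infinite cyclic cover of $\Sigma$ and a simple closed curve that lifts to it. Let $\tau(\gamma)$ be the rate at which the iterates of the curve under $\gamma$ spread along the cover. Take $\gamma$ to be a random word of length $L$, and suppose that the theorem fails.
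\begin{enumerate}
\item In a virtually solvable group of matrices over $\BC(t)$, a typical eigenvalue of $\gamma$ has degree $O(\sqrt L)$. The constant depends only on the degrees of the entries of the generators, and not on the size of the matrices (Section \ref{sec:solv}).
\item For each $L$ there is a twisted Magnus representation, built from a finite $p$-group, in which a fixed proportion of the eigenvalues of each word $\gamma$ have degree at least $\tau(\gamma)/2$. The degrees of the generators do not depend on $L$. Hence $\tau(\gamma)=O(\sqrt L)$ on average (Section \ref{sec:magnus}).
\item A curve that is far away in the curve graph must spread far along the cyclic cover. Hence $\tau(\gamma)$ grows linearly in $L$ on average (Section \ref{sec:height}). This is a contradiction.
\end{enumerate}

\subsection{Sources of the ideas}
From \cite{Had,Had2} we take the specialization of Magnus matrices at roots of unity, the use of residual nilpotence to prevent cancellation, and the treatment of reducible groups by Hall's theorem. The martingale estimate in step (1) is the familiar diffusive bound for cocycles with values in a Hilbert space; compare \cite{GK,NP}. Degrees over the division ring of a group ring, which underlie step (2), come from the work of Cochran \cite{Coc} and Harvey \cite{Har}. Sikorav \cite{Sik} gives a related passage from nilpotent groups to their finite quotients. Step (3) is a version of Kakimizu's method of measuring distance in a cyclic cover \cite{Kak}; for surfaces see \cite{Irm,Sch}. To our knowledge, the comparison of these growth rates has not been applied to homological representations before.

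\section{Eigenvalues in virtually solvable groups}\label{sec:solv}

Let $\BK$ be an algebraic closure of $\BC(t)$. Fix an extension $\deg:\BK\to\BQ\cup\{-\infty\}$ of the degree of rational functions such that $e^{\deg}$ is a non-archimedean absolute value. Eigenvalues are taken in $\BK$ and counted with multiplicity. If $\Gamma$ is a group with a finite symmetric generating set $T$ and $f$ is a function on $\Gamma$, we write $\BE_Lf$ for the average of $f(s_1\cdots s_L)$ over $(s_1,\dots,s_L)\in T^L$. This section proves the following estimate.

\begin{prop}\label{diffusive}
Let $\rho:\Gamma\to\GL_m(\BC(t))$ have virtually solvable image, and suppose that the entries of $\rho(s)$ have degree at most $C$ for all $s\in T$. Let $q(\gamma)$ be the average of $(\deg\lambda)^2$ over the $m$ eigenvalues $\lambda$ of $\rho(\gamma)$. Then $\BE_Lq\le C^2L$ for every $L$.
\end{prop}

\begin{proof}
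By the Lie--Kolchin theorem, some complete flag in $\BK^m$ has a finite $\Gamma$-orbit. Let $\Omega$ be the finite $\Gamma$-set of pairs $\omega=(W,i)$, where $W=(W_0\subset\dots\subset W_m)$ belongs to this orbit and $1\le i\le m$. Give $\BK^m$ the norm $\max_je^{\deg v_j}$, and give the line $\ell_\omega=W_i/W_{i-1}$ the quotient norm. An element $\gamma$ maps $\ell_\omega$ to $\ell_{\gamma\omega}$ and multiplies norms by some factor $e^{c(\gamma,\omega)}$. Thus
$$c(\gamma\delta,\omega)=c(\gamma,\delta\omega)+c(\delta,\omega).$$
For $s\in T$, both $\rho(s)$ and its inverse have operator norm at most $e^C$, so $|c(s,\omega)|\le C$.

Now multiply the norm on each line $\ell_\omega$ by a constant $e^{u(\omega)}$. This replaces $c(\gamma,\omega)$ by $c(\gamma,\omega)+u(\gamma\omega)-u(\omega)$. Choose $u:\Omega\to\BR$ to minimize the mean square of the new cocycle over $T\times\Omega$, and call the new cocycle $c$ again. Its mean square is at most $C^2$. Differentiating with respect to $u(\omega)$, and using $c(s,s^{-1}\omega)=-c(s^{-1},\omega)$, gives
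$$\sum_{s\in T}c(s,\omega)=0\qquad\text{for every }\omega\in\Omega.$$
Let $Q(\gamma)$ be the average of $c(\gamma,\omega)^2$ over $\Omega$. Square the identity $c(s\gamma,\omega)=c(s,\gamma\omega)+c(\gamma,\omega)$ and average over $s$ and $\omega$. The cross term vanishes, so the average of $Q(s\gamma)$ over $s$ is at most $C^2+Q(\gamma)$. By induction, $\BE_LQ\le C^2L$.

It remains to check that $q\le Q$. Given $\gamma$, choose $k\ge1$ such that $\gamma^k$ fixes $\Omega$ pointwise. For each flag $W$, the $m$ numbers $\frac1kc(\gamma^k,(W,i))$ are the degrees of the eigenvalues of $\rho(\gamma)$. So $q(\gamma)$ is the mean square over $\Omega$ of
$$\frac1kc(\gamma^k,\omega)=\frac1k\sum_{j=0}^{k-1}c(\gamma,\gamma^j\omega),$$
which is at most $Q(\gamma)$ by convexity.
\end{proof}

\section{Magnus matrices and finite $p$-groups}\label{sec:magnus}

Let $F$ be free on $x_1,\dots,x_n$. Let $\Gamma$ be a finitely generated free group that acts on $F$ by automorphisms and acts trivially on $H_1(F,\BZ)$. Let $T$ consist of a basis of $\Gamma$ and its inverses. Put $G=F\rtimes\Gamma$, and write $u^\gamma=\gamma^{-1}u\gamma$ for $u\in F$ and $\gamma\in\Gamma$.

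Fix a homomorphism $\phi:F\to\BZ$ and an element $1\ne b\in F$. The \emph{height} $\hgt_\phi(u)\ge0$ of $u\in F$ is the maximum of $\phi$ on the prefixes of the reduced word of $u$, the empty prefix included. Define
$$\tau_\phi(\gamma)=\limsup_{k\to\infty}\frac1k\hgt_\phi\bigl(b^{\gamma^k}\bigr).$$
The aim of this section is the following upper bound.

\begin{prop}\label{upper}
Let $p$ be a prime. Suppose that $\Gamma$ has virtually solvable image in $\GL(H_1(K,\BC))$ for every $\Gamma$-invariant normal subgroup $K\lhd F$ of $p$-power index. Then $\BE_L\tau_\phi=O(\sqrt L)$.
\end{prop}

\subsection{The Magnus representation and its specializations}
Extend $\phi$ to a homomorphism $G\to\BZ$ by setting $\phi(\Gamma)=0$. For $z\in\BZ[G]$, let $\deg z$ be the maximum of $\phi$ on the support of $z$, with $\deg0=-\infty$. The degree of a vector or a matrix is the largest degree of its entries.

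For $u\in F$, let $\partial u\in\BZ[F]^n$ be the row vector of Fox derivatives of $u$ \cite{Fox}. Let $J_\gamma$ be the matrix with rows $\partial(x_i^\gamma)$, and put $A_\gamma=\gamma J_\gamma$. The chain rule reads
$$(\partial u)A_\gamma=\gamma\,\partial(u^\gamma),$$
and it implies that $\gamma\mapsto A_\gamma$ is a homomorphism $\Gamma\to\GL_n(\BZ[G])$.

The vector $\partial u$ is the $1$-chain traced by the geodesic from $1$ to $u$ in the Cayley tree of $F$. No edge is traversed twice, so for $u\ne1$ the numbers $\deg\partial u$ and $\hgt_\phi(u)$ differ by at most $\max_i|\phi(x_i)|$. With $v=\partial b$ we obtain
\begin{equation}\label{taudeg}
\tau_\phi(\gamma)=\limsup_{k\to\infty}\frac1k\deg(vA_\gamma^k)\le\deg A_\gamma<\infty.
\end{equation}

A \emph{$p$-representation} of a group is a homomorphism $\sigma$ to some $\GL_d(\BC)$, $d\ge1$, whose image is a finite $p$-group. Given a $p$-representation of $G$, set $\sigma_t(g)=t^{\phi(g)}\sigma(g)$. We extend $\sigma$ and $\sigma_t$ linearly to the group ring, and entrywise to matrices. Then $\gamma\mapsto\sigma_t(A_\gamma)$ is a representation in $\GL_{nd}(\BC[t^{\pm1}])$. The entries of $\sigma_t(A_\gamma)$ have degree at most $\deg A_\gamma$, whatever $\sigma$ is.

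We will use a classical fact: there is a number $\iota(m)$ such that every virtually solvable subgroup of $\GL_m(\BC)$ has a triangularizable subgroup of index at most $\iota(m)$. Indeed, the Zariski closure is the product of its solvable identity component and a finite subgroup, by a theorem of Platonov. Jordan's theorem then gives a solvable subgroup of bounded index, and Mal'cev's theorem gives a triangularizable one. All three theorems can be found in \cite{Weh}.

\begin{lemma}\label{specialize}
Under the hypothesis of Proposition \ref{upper}, the group $\{\sigma_t(A_\gamma):\gamma\in\Gamma\}$ is virtually solvable for every $p$-representation $\sigma$ of $G$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of $p$-power order. Setting $t=\zeta$ gives a $p$-representation $\sigma_\zeta$ of $G$. Put $K=F\cap\ker\sigma_\zeta$ and $\Gamma_0=\Gamma\cap\ker\sigma_\zeta$. The finite index subgroup $\Gamma_0$ acts trivially on $F/K$. It acts on the $1$-chains $\BZ[F/K]^n$ of the $K$-cover of the rose by the reductions of the matrices $J_\gamma$. This action preserves the module of cycles $H_1(K,\BZ)$. It is trivial on the quotient, which embeds in the $0$-chains. So the image of $\Gamma_0$ in $\GL_n(\BZ[F/K])$ maps onto its image in $\GL(H_1(K,\BZ))$ with abelian kernel, and is therefore virtually solvable. Since $\sigma_\zeta(A_\gamma)=\sigma_\zeta(J_\gamma)$ for $\gamma\in\Gamma_0$, the group $\{\sigma_\zeta(A_\gamma):\gamma\in\Gamma\}$ is virtually solvable.

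Let $\Gamma_1$ be the intersection of the finitely many subgroups of $\Gamma$ of index at most $\iota(nd)$. Its image is triangularizable for every $\zeta$ as above. If $\gamma$ lies in the $(nd)$-th derived subgroup of $\Gamma_1$, then $\sigma_\zeta(A_\gamma)=I$ for infinitely many $\zeta$, and hence $\sigma_t(A_\gamma)=I$.
\end{proof}

\subsection{Group rings of nilpotent groups}
In this subsection $N$ is a finitely generated torsion-free nilpotent group. Such a group is residually a finite $p$-group \cite{Gru}. Its group ring $\BZ[N]$ is a Noetherian domain, and so has a division ring of left and right fractions \cite{Pas}.

\begin{lemma}\label{invertible}
For every nonzero $z\in\BZ[N]$ there is a $p$-representation $\sigma$ of $N$ such that $\sigma(z)$ is invertible.
\end{lemma}

\begin{proof}
Take a central series $1=N_0<N_1<\dots<N_r=N$ with infinite cyclic factors. We treat $z\in\BZ[N_i]$ by induction on $i$. For $i=0$ the trivial representation will do.

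Let $s$ generate $N_i$ modulo $N_{i-1}$. Write $z=\sum_{j\le l}z_js^j$ with $z_j\in\BZ[N_{i-1}]$ and $z_l\ne0$. By induction there is a $p$-representation $\sigma$ of $N$ with $\sigma(z_l)$ invertible. The Laurent polynomial $\det\sum_j\sigma(z_js^j)\xi^j$ is then nonzero. So it does not vanish at some root of unity $\xi=\zeta$ of $p$-power order.

Choose a finite $p$-quotient of $N/N_{i-1}$ in which the order of $s$ is a multiple of the order of $\zeta$. As $s$ is central there, its $\zeta$-eigenspace in the regular representation is a nonzero subrepresentation $\eta$. The matrix
$$(\sigma\otimes\eta)(z)=\Bigl(\sum_j\sigma(z_js^j)\zeta^j\Bigr)\otimes I$$
is invertible.
\end{proof}

Now let $\phi:N\to\BZ$ be a homomorphism, and define $\deg$ and $\sigma_t$ as before. The \emph{top part} of a nonzero $a\in\BZ[N]$ is the sum of its terms of degree $\deg a$. Since $\BZ[N]$ is a domain, $\deg(aa')=\deg a+\deg a'$. The next lemma produces large eigenvalues in numbers proportional to the dimension.

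\begin{lemma}\label{many}
Let $A\in M_n(\BZ[N])$, let $v\in\BZ[N]^n$ be a row vector, and let $\theta$ be an irrational real number. Suppose that for some $k\ge n$,
\begin{equation}\label{record}
\deg(vA^k)-k\theta>\deg(vA^j)-j\theta\qquad\text{for all }0\le j<k.
\end{equation}
Then there is a nonzero $z\in\BZ[N]$ with the following property. If $\sigma$ is a $d$-dimensional representation of $N$ and $\sigma(z)$ is invertible, then $\sigma_t(A)$ has at least $d$ eigenvalues of degree greater than $\theta$.
\end{lemma}

\begin{proof}
Let $m$ be least such that $v,vA,\dots,vA^m$ are left linearly dependent over the division ring of fractions. Then $1\le m\le n$. Clearing denominators gives a relation
\begin{equation}\label{relation}
\sum_{j=0}^ma_j\,vA^j=0,\qquad a_j\in\BZ[N],\quad a_m\ne0.
\end{equation}
The matrix $X$ with rows $v,\dots,vA^{m-1}$ has a right inverse over the division ring. So $XY=yI_m$ for some matrix $Y$ over $\BZ[N]$ and some nonzero $y\in\BZ[N]$. Let $z$ be the product of the top parts of $y$ and of the nonzero $a_j$.

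As $\theta$ is irrational, a unique index $j=j_0$ maximizes $\deg a_j+j\theta$. We claim that $j_0<m$. Multiply \eqref{relation} on the right by $A^{k-m}$ and compare degrees. For some $j<m$ with $a_j\neq0$ we get
\begin{align*}
\deg a_m+\deg(vA^k)&\le\deg a_j+\deg(vA^{k-m+j})\\
&<\deg a_j+\deg(vA^k)-(m-j)\theta,
\end{align*}
where the second inequality is \eqref{record}. This proves the claim.

Suppose that $\sigma(z)$ is invertible. Then $\sigma_t(y)$ and each nonzero $\sigma_t(a_j)$ have invertible leading coefficients, and so are invertible over $\BC(t)$. In particular, the $md$ rows of $\sigma_t(X)$ are linearly independent. By \eqref{relation}, right multiplication by $\sigma_t(A)$ preserves their span and acts on it by a block companion matrix. The characteristic polynomial of that matrix is $P(\xi)/\det\sigma_t(a_m)$, where
$$P(\xi)=\det\sum_{j=0}^m\sigma_t(a_j)\xi^j.$$
So the roots $\lambda_1,\dots,\lambda_{md}$ of $P$ are eigenvalues of $\sigma_t(A)$.

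Give a monomial $a\xi^i\in\BK[\xi]$ the weight $\deg a+i\theta$. Every nonzero polynomial has a unique heaviest monomial, and its exponent is additive under products. The heaviest term of the matrix $\sum_j\sigma_t(a_j)\xi^j$ is $t^{\deg a_{j_0}}\xi^{j_0}$ times an invertible complex matrix. So the heaviest monomial of $P$ has exponent $j_0d$. Factoring $P$ shows that this exponent is the number of $i$ with $\deg\lambda_i<\theta$. The other $(m-j_0)d\ge d$ roots have degree greater than $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
\begin{proof}
Put $C=\max_{s\in T}\deg A_s$ and fix $L$. Let $E$ be the finite set of products $\gamma$ of $L$ elements of $T$ for which $\tau_\phi(\gamma)>0$. For $\gamma\in E$, choose an irrational $\theta_\gamma$ with $\tau_\phi(\gamma)/2<\theta_\gamma<\tau_\phi(\gamma)$. By \eqref{taudeg}, the sequence $\deg(vA_\gamma^k)-k\theta_\gamma$ is unbounded above. So \eqref{record} holds for $A_\gamma$, $\theta_\gamma$ and some $k=k_\gamma\ge n$.

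By a theorem of Falk and Randell \cite{FR}, a semidirect product of finitely generated free groups, with trivial action on the first homology of the normal factor, is residually torsion-free nilpotent. Hence $G$ has a torsion-free nilpotent quotient $N$ such that $\phi$ factors through $N$, and such that $G\to N$ is injective on the supports of the finitely many vectors $vA_\gamma^j$ with $\gamma\in E$ and $j\le k_\gamma$. These vectors keep their degrees over $\BZ[N]$, so Lemma \ref{many} provides a nonzero $z_\gamma\in\BZ[N]$ for each $\gamma\in E$.

Apply Lemma \ref{invertible} to the product of the $z_\gamma$. This gives a $p$-representation $\sigma$, of some dimension $d$, in which all of them are invertible. For every $\gamma\in E$, at least $d$ of the $nd$ eigenvalues of $\sigma_t(A_\gamma)$ have degree greater than $\tau_\phi(\gamma)/2$. By Lemma \ref{specialize}, Proposition \ref{diffusive} applies to $\gamma\mapsto\sigma_t(A_\gamma)$, and it yields
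$$\frac1{4n}\,\BE_L(\tau_\phi^2)\le\BE_Lq\le C^2L.$$
Thus $\BE_L\tau_\phi\le2C\sqrt{nL}$. Although $\sigma$ depends on $L$, the numbers $C$ and $n$ do not.
\end{proof}

\section{Heights of simple closed curves}\label{sec:height}

Let $S$ be a compact connected orientable surface with nonempty boundary and $\chi(S)<0$, other than a pair of pants. In this section isotopies may move the boundary. The vertices of the \emph{arc and curve graph} $\AC(S)$ are the isotopy classes of essential arcs and of essential (non-peripheral) simple closed curves. Two vertices are adjacent if they have disjoint representatives. We call a group $\Gamma$ of mapping classes of $S$ a \emph{Schottky group} if it is free of rank two and its orbit maps to $\AC(S)$ are quasi-isometric embeddings.

Choose disjoint arcs $\alpha_1,\dots,\alpha_n$ that cut $S$ into a disk, and let $x_1,\dots,x_n$ be the dual basis of $F=\pi_1(S)$. Let $\phi:F\to\BZ$ be algebraic intersection with $\alpha=\alpha_1$. The arc $\alpha$ is non-separating, and some essential simple closed curve $\beta_0$ is disjoint from it. Let $b\in F$ represent $\beta_0$, so that $\phi(b)=0$. With these choices we prove a lower bound to set against Proposition \ref{upper}.

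\begin{prop}\label{lower}
Let $\Gamma$ be a Schottky group that acts trivially on $H_1(S,\BZ)$, and fix any lift of $\Gamma$ to $\Aut(F)$. Then there is $\varepsilon>0$ such that $\BE_L(\tau_\phi+\tau_{-\phi})\ge\varepsilon L$ for every $L$.
\end{prop}

\subsection{Height bounds distance}

\begin{lemma}\label{distance}
Suppose that $u\in F$ represents an essential simple closed curve $\beta$ and that $\phi(u)=0$. Put $R=\hgt_\phi(u)+\hgt_{-\phi}(u)$. Then $\dist(\alpha,\beta)\le4R+3$ in $\AC(S)$.
\end{lemma}

\begin{proof}
Put $\beta$ in minimal position with respect to the arcs $\alpha_i$. Its crossings then spell the cyclic reduction of $u$. Choose a smooth map $f:S\to\BR/\BZ$ that winds once, monotonically, across a thin band around $\alpha$ and is $0$ elsewhere, with $\alpha=f^{-1}(1/2)$ a regular level set. Since $\phi(u)=0$, the restriction of $f$ to $\beta$ lifts to $\BR$, and we can take the lift to have values in $[-R,R]$. Extend this lift to a smooth function $h:S\to[-R,R]$.

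Put $M=4R+2$ and $f_j=f-\frac jMh$ for $0\le j\le M$. Choose a regular value $y_j$ of $f_j$ and of $f_j|_{\partial S}$, within $1/8$ of $1/2$ for even $j$ and within $1/8$ of $0$ for odd $j$. Take $y_0=1/2$. Set $Z_j=f_j^{-1}(y_j)$, so that $Z_0=\alpha$. The maps $f_j$ and $f_{j+1}$ differ everywhere by less than $1/4$, so $Z_j$ and $Z_{j+1}$ are disjoint. Also $f_M=0$ on $\beta$ and $M$ is even, so $Z_M$ is disjoint from $\beta$.

Each $f_j$ is homotopic to $f$, so $Z_j$ is dual to $\phi\ne0$. Hence some component of $Z_j$ is nonzero in $H_1(S,\partial S)$, and such a component is an essential arc or curve. These components, followed by $\beta$, form a path of length at most $M+1$ from $\alpha$ to $\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
\begin{proof}
Write $|\gamma|$ for the word length of $\gamma\in\Gamma$, and $\|\gamma\|$ for the length of its cyclic reduction. There are constants $\kappa,\kappa'>0$ with $\dist(\alpha,\gamma\beta_0)\ge\kappa|\gamma|-\kappa'$ for all $\gamma$. The element $b^{\gamma^k}$ lies in $\ker\phi$ and represents $\gamma^{-k}\beta_0$, and $|\gamma^{-k}|\ge k\|\gamma\|$. Apply Lemma \ref{distance} to this element, divide by $k$, and let $k\to\infty$. We get
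$$\tau_\phi(\gamma)+\tau_{-\phi}(\gamma)\ge\frac\kappa4\|\gamma\|.$$

Each step of the random walk changes $|\gamma|$ by one, and increases it with probability at least $3/4$. So $\BE_L|\gamma|\ge L/2$. Given its length, the reduced word of $\gamma$ is uniformly distributed, and so is cyclically reduced with probability at least $2/3$. Thus $\BE_L\|\gamma\|\ge L/3$, and we can take $\varepsilon=\kappa/12$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat Schottky groups. Let $S$ and $F$ be as in Section \ref{sec:height}.

\begin{prop}\label{schottky}
Let $\Gamma$ be a Schottky group, with any lift to $\Aut(F)$, and let $p$ be a prime. Then there are a subgroup $\Gamma'\le\Gamma$ and a $\Gamma'$-invariant normal subgroup $K\lhd F$ of $p$-power index such that the image of $\Gamma'$ in $\GL(H_1(K,\BC))$ is not virtually solvable.
\end{prop}

\begin{proof}
If the image of $\Gamma$ in $\GL(H_1(F,\BC))$ is not virtually solvable, take $\Gamma'=\Gamma$ and $K=F$. Otherwise the kernel of this action is a nontrivial normal subgroup of a nonabelian free group. So it contains two non-commuting elements, and they generate a free group $\Gamma'$ of rank two. Finitely generated subgroups of free groups are undistorted, so $\Gamma'$ is a Schottky group.

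If no $K$ as in the statement existed, then Proposition \ref{upper}, applied to $\Gamma'$ with $\phi$ and with $-\phi$, would give $\BE_L(\tau_\phi+\tau_{-\phi})=O(\sqrt L)$. This contradicts Proposition \ref{lower}.
\end{proof}

The reduction to this case uses three standard results.
\begin{enumerate}
\item[(a)] If $\Gamma\le\Mod(\Sigma)$ is not virtually solvable, then there are a connected $\pi_1$-injective subsurface $S\subset\Sigma$ and elements $f,g\in\Gamma$ that preserve $S$ and restrict to independent pseudo-Anosov classes on it. If $\Gamma$ contains a pseudo-Anosov element, one can take $S=\Sigma$. This follows from Ivanov's structure theory \cite{Iva}: a finite index subgroup of $\Gamma$ preserves each piece of the complement of its canonical reduction system, restriction to the pieces has abelian kernel, and the image on each piece is virtually cyclic or contains two independent pseudo-Anosov classes.
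\item[(b)] Sufficiently high powers of two independent pseudo-Anosov classes of $S$ generate a Schottky group. For the curve graph this is a consequence of the work of Masur and Minsky \cite{MM1}; see \cite[Theorems 1.3 and 1.4]{KL}. The curve graph, which is the Farey graph for the one-holed torus and the four-holed sphere, is equivariantly quasi-isometric to $\AC(S)$ \cite{MM2,KP}.
\item[(c)] A finitely generated subgroup of a finitely generated free group is a free factor of a finite index subgroup. This is Marshall Hall's theorem \cite{Hall}; see also \cite{Sta}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By (a) and (b), $\Gamma$ contains a free group $\Gamma_1$ of rank two that preserves a subsurface $S$ and restricts isomorphically to a Schottky group on $S$. If $\Gamma$ contains a pseudo-Anosov element, we take $S=\Sigma$. When $S=\Sigma$, the theorem follows from Proposition \ref{schottky}, applied to the action of $\Gamma_1$ on $\pi_1(\Sigma,*)$.

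In general, represent the two generators of $\Gamma_1$ by diffeomorphisms that preserve $S$ and fix an interior point $*'\in S$. As $\Gamma_1$ is free, this defines an action of $\Gamma_1$ on $\pi=\pi_1(\Sigma,*')$ that preserves $F=\pi_1(S,*')$. Proposition \ref{schottky} gives a subgroup $\Gamma'\le\Gamma_1$ and a $\Gamma'$-invariant finite index subgroup $K_0\le F$ such that $\Gamma'$ has non virtually solvable image on $H_1(K_0,\BC)$.

By (c), $K_0$ is a free factor of a finite index subgroup $K_1\le\pi$. Let $K\le K_1$ be a finite index characteristic subgroup of $\pi$. Replace $\Gamma'$ by the finite index subgroup that preserves $K_1$. Then $H_1(K_0,\BC)$ is an invariant subspace of $H_1(K_1,\BC)$, which is an equivariant quotient of $H_1(K,\BC)$. So the image of $\Gamma'$ on $H_1(K,\BC)$ is not virtually solvable.

Finally, identify $\pi$ with $\pi_1(\Sigma,*)$ along a path. The action just constructed differs from the original action by inner automorphisms. These act on $H_1(K,\BC)$ through a finite group $D$, which is normalized by both actions. Hence both images of $\Gamma'$ have finite index in the group $D\cdot\rho_K(\Gamma')$, and $\rho_K(\Gamma')$ is not virtually solvable.
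\end{proof}

\end{document}
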